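\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{H\"older estimates for coercive Hamilton--Jacobi equations
without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the H\"older estimate of Cardaliaguet and Silvestre
for degenerate parabolic equations with a superquadratic Hamiltonian and a
source term controlled in $L^m$. Subsolutions satisfy a one-sided bound of
Hopf--Lax type, and a single comparison with an explicit function turns this
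bound into H\"older continuity. The proof needs no rescaling, no smallness of
the data and no iteration.
\end{abstract}

\section{Introduction}

This note is about the interior regularity of solutions to
\begin{equation}\label{eq:HJ}
u_t+H(x,t,Du,D^2u)=0\qquad\text{in } Q=B_1\times(0,1)\subset\R^d\times\R .
\end{equation}
Cardaliaguet and Silvestre \cite{CS} established three H\"older estimates for
\eqref{eq:HJ} that depend on the growth of $H$ and not on its modulus of
continuity. We derive all three from one application of the maximum principle.

In the statements below, $H=H(x,t,\xi,X)$ is continuous, $A\ge1$ is a constant,
and $u\in C(B_1\times[0,1])$ is a bounded viscosity solution of \eqref{eq:HJ}.
We begin with equations of first order.

\begin{thm}\label{t:1}
Let $p>1$ and suppose that $\frac1A|\xi|^p-A\le H\le A|\xi|^p+A$. Then
$u\in C^\alpha(B_{1/2}\times[1/2,1])$. The exponent $\alpha>0$ and the norm are
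controlled by $d$, $p$, $A$ and $\|u\|_\infty$.
\end{thm}

A degenerate diffusion is allowed when the growth is superquadratic. For a
symmetric matrix $X$, put $m^+(X)=\max\{\lambda_{\max}(X),0\}$ and
$m^-(X)=-m^+(-X)$.

\begin{thm}\label{t:2}
The same conclusion holds if $p>2$ and
\[
\tfrac1A|\xi|^p-Am^+(X)-A\le H\le A|\xi|^p-Am^-(X)+A .
\]
\end{thm}

These two estimates go back to \cite{C,CC,CR}, where they come from control
theory and a weak reverse H\"older inequality. The third is the main theorem of
\cite{CS}. It controls the source term only through an integral norm.

\begin{thm}\label{t:3}
Let $p>2$ and $m>1+d/p$, and suppose that
\[
\tfrac1A|\xi|^p-\tr(B(x,t)X)-f(x,t)\le H\le A|\xi|^p-Am^-(X)+A .
\]
Here $f\in C(Q)\cap L^m(Q)$, and the symmetric matrix $B$ satisfies
\begin{equation}\label{eq:B}
0\le B(x,t)\le\Lambda I,\qquad |B(x,t)-B(y,t)|\le\Lambda|x-y| .
\end{equation}
Then $u\in C^\alpha(B_{1/2}\times[1/2,1])$. The exponent $\alpha>0$ depends only
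on $d$, $p$, $m$, $A$, $\Lambda$ and $\|f\|_{L^m}$. The norm is controlled by
these quantities and $\|u\|_\infty$.
\end{thm}

Condition \eqref{eq:B} is slightly weaker than the $C^1$ bound in \cite{CS}, and
the exponent does not depend on $\|u\|_\infty$. The continuity of $f$ is a
qualitative convention that enters no constant. It is implicit in \cite{CS},
whose Lemma 5.3 approximates $f$ uniformly by smooth functions. The statement
becomes false if it is simply dropped (Remark \ref{r:f}).

For stationary superquadratic equations, the subsolution inequality alone gives
H\"older continuity \cite{CDLP,Ba}. In the evolution problem it only limits how
fast $u$ can increase in time, and the difficulty is to limit how fast $u$ can
decrease. In \cite{CS} this is done by rescaling until the diffusion and the
source are small, reducing the oscillation through an alternative with two cases,
and iterating over scales. Chan and Vasseur \cite{CV} and Stokols and Vasseur
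\cite{SV} reduce the oscillation by De Giorgi's method instead. The recent
extension to non-coercive equations in \cite{GM} also iterates over scales.

The proof given here starts from the one-sided bound
\[
u(y,s)-u(x,t)\le C\,\frac{|x-y|^q}{(s-t)^{q-1}}+C(s-t)^\gamma
\qquad\Big(t<s,\quad q=\frac p{p-1}\Big).
\]
We then try to touch $u$ from below by an explicit barrier whose pole lies
slightly later than $(y,s)$. At a contact point, the supersolution inequality
forces the Hopf--Lax term of the barrier to be much smaller than its H\"older
term. The one-sided bound forbids this. So $u$ stays above the barrier, and that
inequality is already the H\"older estimate.

To our knowledge this step, Proposition \ref{p:main}, is new. The other
ingredients have precedents, and we prove them in the form we need. One-sided
bounds are an intermediate step in \cite{CC}, and our barrier was suggested by
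the proof of the reverse H\"older inequality through Hardy's inequality in
\cite[Section 3]{CC}. The function $\Psi$ below is a variant of the supersolution
in \cite[Lemma 4.2]{CS}. Averaging over a tube, as in Lemma \ref{l:tube}, is the
idea of \cite[Lemma 5.4]{CS}. We regularize by sup-convolution as in \cite{I,CS},
but a truncation of the Hessian and a direct integration by parts spare us the
square root of $B$, the further mollification and the commutator estimate used in
\cite{CS}. Beyond the definition of viscosity solutions \cite{CIL}, we rely only
on classical facts about convex functions.

Section \ref{s:prelim} contains the barrier argument. Sections \ref{s:first},
\ref{s:second} and \ref{s:unbounded} check the one-sided bound in the settings of
the three theorems. The proof of Theorem \ref{t:3} consists of Section
\ref{s:prelim} and the two lemmas of Section \ref{s:unbounded}.

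\section{Preliminaries}\label{s:prelim}

Throughout, $q=p/(p-1)$, $\osc u$ is the oscillation over $Q$, matrices carry the
operator norm, and
\[
Q'=B_{1/2}\times[1/2,1),\qquad Z=\overline B_{3/4}\times[1/4,1).
\]
We prove estimates in $C^\alpha(Q')$ with $0<\alpha<1$. They extend to $t=1$ by
continuity. They also imply the modulus
$|x-y|^\alpha+|t-s|^{\alpha/(p-\alpha(p-1))}$ used in \cite{CS}, because
$p-\alpha(p-1)\ge1$.

\subsection{A smoothed Hopf--Lax kernel}

Given $\beta\in(1/p,1]$, set $\gamma=1-q+\beta q=q(\beta-1/p)\in(0,1]$ and
\[
\Psi(x,\tau)=\tau^{1-q}\big(|x|^2+\tau^{2\beta}\big)^{q/2},
\qquad x\in\R^d,\quad 0<\tau\le1 .
\]
It is clear from the formula that
\begin{equation}\label{eq:size}
\Psi(x,\tau)\ge\max\{\tau^\gamma,\,|x|^q\tau^{1-q}\},\qquad
\Psi(x,\tau')\le2^{q-1}\Psi(x,\tau)\ \text{ if }\ \tfrac\tau2\le\tau'\le\tau .
\end{equation}

\begin{lemma}\label{l:psi}
With $C_0=q(2p)^{q/2}$,
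\[
-q\Psi\le\tau\Psi_\tau\le-\tfrac{q-1}2\Psi+C_0\tau^\gamma,\qquad
\Psi-C_0\tau^\gamma\le\tau|D\Psi|^p\le q^p\Psi .
\]
If $p>2$ and $\beta\le1/2$, then also $\tau\,m^+(D^2\Psi)\le C_0\tau^\gamma$.
\end{lemma}

\begin{proof}
Put $\lambda=\tau^{2\beta}/(|x|^2+\tau^{2\beta})\in(0,1]$. Then
\[
\Psi=\tau^\gamma\lambda^{-q/2},\qquad
\tau\Psi_\tau=(1-q+q\beta\lambda)\Psi,\qquad
\tau|D\Psi|^p=q^p(1-\lambda)^{p/2}\Psi .
\]
If $\lambda\le\frac1{2p}$, then $q\beta\lambda\le\frac{q-1}2$ and
$q(1-\lambda)^{1/2}\ge1$. Otherwise $q\Psi\le C_0\tau^\gamma$. The first order
bounds follow in both cases. If $q<2$ and $2\beta\le1$, then
\[
D^2\Psi\le q\tau^{1-q}\big(|x|^2+\tau^{2\beta}\big)^{q/2-1}I
\le q\tau^{\gamma-2\beta}I\le q\tau^{\gamma-1}I .\qedhere
\]
\end{proof}

\subsection{From a one-sided bound to H\"older continuity}

\begin{prop}\label{p:main}
Assume either that $\nu=0$, or that $\nu=A$, $p>2$ and $\beta\le1/2$. Let
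$u\in C(Q)$ be bounded and satisfy
\begin{equation}\label{eq:super}
u_t+A|Du|^p-\nu\,m^-(D^2u)+A\ge0\qquad\text{in }Q
\end{equation}
in the viscosity sense. Suppose that, for some $K>0$,
\begin{equation}\label{eq:one}
u(y,s)-u(x,t)\le K\Psi(x-y,s-t)\qquad\text{for all }(x,t),(y,s)\in Z
\text{ with }t<s .
\end{equation}
Then $\|u\|_{C^\alpha(Q')}\le C$, where $\alpha>0$ depends only on $p$, $A$,
$\beta$, $K$, and $C$ depends only on these and on $\|u\|_\infty$.
\end{prop}

\begin{proof}
Let $N=3AC_0/\gamma$. Choose $c\in(0,1)$ small, then $\alpha\in(0,\gamma)$ small,
then $M>0$ large, so that
\begin{gather}
\kappa:=\tfrac{q-1}2\,c-A(cq)^p>0,\qquad \alpha\,(2^{q-1}K+N)<\kappa,
\label{eq:alpha}\\
c\,4^{-q}\tau^{1-q}+M\tau^\alpha\ge N+\osc u\qquad\text{for all }\tau\in(0,1].
\label{eq:M}
\end{gather}
Fix $(y,s)\in Q'$ and $h\in(0,1/4]$. Write $\tau=s+h-t$ and define
\[
V(x,\tau)=c\,\Psi(x-y,\tau)-N\tau^\gamma+g(\tau),\qquad
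g(\tau)=M\Big(\tau+\frac{4h^2}\tau\Big)^\alpha .
\]
Note that $\tau\le1$ on $Z$. We claim that
\begin{equation}\label{eq:claim}
u(x,t)\ge u(y,s)-V(x,\tau)\qquad\text{in }Z\cap\{\tau>0\}.
\end{equation}

Suppose not. For small $\eps>0$, the function
\[
W(x,t)=u(x,t)-u(y,s)+V(x,\tau)+\frac\eps{1-t}
\]
then takes a negative value in $Z\cap\{\tau>0\}$. It tends uniformly to $+\infty$
as $t\uparrow\min\{1,s+h\}$. Where $|x|=3/4$ or $t=1/4$, we have $|x-y|\ge1/4$ or
$\tau^\beta\ge\tau\ge1/4$. Hence $\Psi\ge4^{-q}\tau^{1-q}$ there, and $W>0$ by
\eqref{eq:M}. So $W$ has a negative minimum at an interior point $(x,t)$.

We apply \eqref{eq:super} at this point with the test function $-V-\eps/(1-t)$,
whose time derivative is at most $V_\tau$. Writing $\Psi=\Psi(x-y,\tau)$ and
using Lemma \ref{l:psi} and $\tau\le\tau^\gamma$, we get
\begin{align*}
0&\le\tau\big(V_\tau+A|DV|^p+\nu\,m^+(D^2V)+A\big)\\
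&\le\tau g'(\tau)-\kappa\Psi+(C_0+AC_0+A-\gamma N)\,\tau^\gamma .
\end{align*}
The last term is nonpositive, so
\begin{equation}\label{eq:contact}
\kappa\Psi\le\tau g'(\tau)=\alpha\,g(\tau)\,\frac{\tau^2-4h^2}{\tau^2+4h^2}
\le\alpha\,g(\tau).
\end{equation}
Since $\Psi>0$, this forces $\tau>2h$. Thus $s-t=\tau-h$ lies between $\tau/2$
and $\tau$, and \eqref{eq:one} applies. From $W(x,t)<0$, \eqref{eq:one} and
\eqref{eq:size},
\[
g(\tau)\le u(y,s)-u(x,t)+N\tau^\gamma\le(2^{q-1}K+N)\,\Psi .
\]
Together with \eqref{eq:contact}, this contradicts \eqref{eq:alpha}. The claim is
proved.

Now let $(x,t)$ and $(y,s)$ be distinct points of $Q'$, in either time order, and
take $h=2(|x-y|+|t-s|)$. If $h\le1/4$, then $h/2\le\tau\le3h/2$ and
$|x-y|\le\tau\le\tau^\beta$, so \eqref{eq:claim} gives
\[
u(y,s)-u(x,t)\le2^{q/2}\tau^\gamma+M(10h)^\alpha\le Ch^\alpha .
\]
If $h>1/4$, the bound $Ch^\alpha$ holds because $u$ is bounded. Exchanging the
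two points completes the proof.
\end{proof}

\section{First order equations}\label{s:first}

Only two differential inequalities matter for Theorem \ref{t:1}, and we prove it
in that form.

\begin{thm}\label{t:first}
Let $p>1$, and let $u\in C(Q)$ be a bounded viscosity solution of
\eqref{eq:super} with $\nu=0$ and of $u_t+\frac1A|Du|^p-A\le0$. Then
$\|u\|_{C^\alpha(Q')}\le C$, with $\alpha>0$ and $C$ depending only on $p$, $A$
and $\|u\|_\infty$.
\end{thm}

\begin{proof}
Fix any $\beta\in(1/p,1]$, say $\beta=1$. By Proposition \ref{p:main} it suffices
to prove \eqref{eq:one}. Let $U=L\Psi+L'\tau^\gamma$, where $L^{p-1}\ge qA$ and
$L\ge8^q\osc u$. By Lemma \ref{l:psi},
\begin{equation}\label{eq:U}
\tau\Big(U_\tau+\frac1A|DU|^p-A\Big)\ge
\Big(\frac{L^p}A-qL\Big)\Psi+\Big(\gamma L'-\frac{C_0L^p}A-A\Big)\tau^\gamma ,
\end{equation}
which is positive for large $L'$. Fix $(x,t)\in Z$ and $\eps>0$, and consider
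\[
(y,s)\longmapsto u(y,s)-u(x,t)-U(y-x,s-t)-\frac\eps{1-s}
\qquad\text{on }\overline B_{1/8}(x)\times(t,1).
\]
This function is negative for $|y-x|=1/8$ and for $s$ near $1$. It is also
negative for $s$ near $t$, because $u$ is continuous at $(x,t)$ and $U$ blows up
away from $y=x$. It has no interior maximum, since $U$ is a strict supersolution.
Hence it is nonpositive. Letting $\eps\to0$ gives \eqref{eq:one} with $K=L+L'$.
\end{proof}

\section{Second order equations with a bounded source}\label{s:second}

The same comparison yields the next statement, which contains Theorem \ref{t:2}.

\begin{thm}\label{t:second}
Let $p>2$, and let $u\in C(Q)$ be a bounded viscosity solution of
\eqref{eq:super} with $\nu=A$ and of $u_t+\frac1A|Du|^p-Am^+(D^2u)-A\le0$. Then
the conclusion of Theorem \ref{t:first} holds.
\end{thm}

\begin{proof}
Repeat the preceding proof with $\beta=1/2$. The left side of \eqref{eq:U}
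acquires the term $-A\tau\,m^+(D^2U)$. By Lemma \ref{l:psi} this term is at least
$-ALC_0\tau^\gamma$, so it is absorbed by increasing $L'$.
\end{proof}

\section{Second order equations with an unbounded source}\label{s:unbounded}

Let $p$, $m$, $B$ and $f$ be as in Theorem \ref{t:3}. We may assume $m<\infty$.
Let $F$ be any continuous function with
\begin{equation}\label{eq:F}
F(x,t,\xi,X)\ge\tfrac1A|\xi|^p-\tr(B(x,t)X)-f(x,t).
\end{equation}

\begin{thm}\label{t:third}
Let $u\in C(Q)$ be a bounded viscosity solution of \eqref{eq:super} with $\nu=A$
and of
\begin{equation}\label{eq:sub}
u_t+F(x,t,Du,D^2u)\le0\qquad\text{in }Q .
\end{equation}
Then $\|u\|_{C^\alpha(Q')}\le C$, with $\alpha$ and $C$ depending on the data as
in Theorem \ref{t:3}.
\end{thm}

The choice $F=H$ gives Theorem \ref{t:3}. For continuous $B$, taking equality in
\eqref{eq:F} gives \cite[Theorem 5.1]{CS}.

We recall the following facts from \cite[Sections 6.3 and 6.4]{EG}. A semiconvex
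function $w$ is locally Lipschitz and has a second order Taylor expansion at
almost every point (Alexandrov's theorem). Its pointwise Hessian $D^2w$ is locally
integrable, and its distributional Hessian is the sum of $D^2w$ and a nonnegative
matrix-valued measure. Consequently,
\begin{equation}\label{eq:parts}
\int\tr(G\,D^2w)\le-\int\dv G\cdot Dw
\end{equation}
for every compactly supported Lipschitz field $G$ of nonnegative symmetric
matrices.

The first lemma reduces matters to semiconvex functions.

\begin{lemma}\label{l:approx}
Let $u\in C(Q)$ be a bounded viscosity solution of \eqref{eq:sub}, and let
$E\subset Q$ be compact. Then $u$ is the uniform limit on $E$ of semiconvex
functions $w$ on $\R^{d+1}$ that satisfy
\begin{equation}\label{eq:ae}
w_t+\tfrac1A|Dw|^p\le\tr(B\,D^2w)+d\Lambda|Dw|+f+2\qquad\text{a.e. in }E .
\end{equation}
\end{lemma}

\begin{proof}
For $0<\eta\le\delta$, the sup-convolution
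\[
w(x,t)=\sup_{(y,s)\in Q}
\Big\{u(y,s)-\frac{|y-x|^2}{2\delta}-\frac{(s-t)^2}{2\eta}\Big\}
\]
is semiconvex. For small $\delta$ and $(x,t)\in E$, the supremum is attained at a
point $(y,s)$ with $|y-x|^2\le2\delta\osc u$ and $(s-t)^2\le2\eta\osc u$. Thus
$(y,s)$ and $(y,t)$ stay in a fixed compact subset of $Q$. Since
$u(x,t)\le w(x,t)\le u(y,s)$, we have $w\to u$ uniformly on $E$ as $\delta\to0$.
For small $\delta$ we also have $f(y,t)\le f(x,t)+1$.

Suppose that $w$ has a second order expansion at $(x,t)\in E$. Then
$\xi:=Dw(x,t)=(y-x)/\delta$ and $X:=D^2w(x,t)\ge-I/\delta$. Let $P$ be the
orthogonal projection onto the sum of the eigenspaces of $X$ with eigenvalue at
most $1/\delta$, and put $Y=PXP+(I-P)/\delta$. Then
\[
Y\le X,\qquad |Y|\le1/\delta .
\]
By the definition of $w$, for small $(z,\sigma)$,
\[
u(y+z,s+\sigma)\le w(x+Pz,t+\sigma)+\frac{|y-x+(I-P)z|^2}{2\delta}
+\frac{(s-t)^2}{2\eta},
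\]
with equality at $(0,0)$. There the right side has a second order expansion with
time derivative $w_t(x,t)$, gradient $\xi$ and spatial Hessian $Y$. So
\eqref{eq:sub} gives $w_t(x,t)+F(y,s,\xi,Y)\le0$.

The arguments of $F$ lie in a compact set that does not depend on $\eta$. Taking
$\eta$ small, depending on $\delta$, we obtain $w_t(x,t)+F(y,t,\xi,Y)\le1$.
Finally, by \eqref{eq:B},
\[
\tr(B(y,t)Y)\le\tr(B(x,t)Y)+d\Lambda\frac{|y-x|}\delta
\le\tr(B(x,t)X)+d\Lambda|\xi| ,
\]
and \eqref{eq:ae} follows from \eqref{eq:F}.
\end{proof}

We now fix $\beta\in(1/p,1/2)$ so close to $1/p$ that
\begin{equation}\label{eq:beta}
\gamma\le1-\frac{1+\beta d}m .
\end{equation}
This is possible because, as $\beta\downarrow1/p$, the left side tends to $0$ and
the right side tends to $1-(1+d/p)/m>0$.

\begin{lemma}\label{l:tube}
Every bounded viscosity solution $u\in C(Q)$ of \eqref{eq:sub} satisfies
\eqref{eq:one}, with $K$ depending only on $d$, $p$, $m$, $A$, $\Lambda$ and
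$\|f\|_{L^m}$.
\end{lemma}

\begin{proof}
Let $(x,t),(y,s)\in Z$ with $\tau=s-t>0$. It suffices to estimate $w(y,s)-w(x,t)$
for the functions $w$ of Lemma \ref{l:approx}, with
$E=\overline B_{7/8}\times[t,s]$.

Let $\phi$ be the multiple of $(1-64|z|^2)_+^2$ with integral one. Since $p>2$,
we have $\phi+|D\phi|\le C\phi^{1/p}$. For $\sigma\in[t,s]$, put
\[
v=\frac{y-x}\tau,\qquad a(\sigma)=x+(\sigma-t)v,\qquad
r(\sigma)=\min\{\sigma-t,\,s-\sigma\}^\beta,
\]
\[
J(\sigma)=\int\phi(z)\,w\big(a(\sigma)+r(\sigma)z,\sigma\big)\dd z .
\]
Only points of $E$ enter this integral. The function $J$ is absolutely
continuous, with $J(t)=w(x,t)$ and $J(s)=w(y,s)$. Since $\beta\le1/2$, we also
have $1\le1/r\le|r'|/\beta$ almost everywhere.

Below, $w$, $B$ and $f$ are evaluated at $(a+rz,\sigma)$. Applying
\eqref{eq:parts} to $w(\cdot,\sigma)$ with
$G=r^{-d}\phi((\cdot-a)/r)\,B(\cdot,\sigma)$ gives
\[
\int\phi\,\tr(B\,D^2w)\dd z\le C\int\Big(\phi+\frac{|D\phi|}r\Big)|Dw|\dd z
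\le C|r'|\int\phi^{1/p}|Dw|\dd z .
\]
We combine this with \eqref{eq:ae}, and then use the inequalities of Young and
H\"older. For almost every $\sigma$,
\begin{align*}
J'(\sigma)&=\int\phi\,\big(w_t+Dw\cdot(v+r'z)\big)\dd z\\
&\le\int_{B_{1/8}}\Big(-\frac1A\,\phi|Dw|^p+C(|v|+|r'|)\,\phi^{1/p}|Dw|
+\phi\,(f+2)\Big)\dd z\\
&\le C\Big(|v|^q+|r'|^q+r^{-d/m}\|f(\cdot,\sigma)\|_{L^m(B_1)}\Big).
\end{align*}
The function $|r'|^q$ is integrable because $\gamma>0$, and $r^{-d/(m-1)}$ is
integrable because \eqref{eq:beta} implies $\beta d<m-1$. Integrating in $\sigma$
and using H\"older's inequality once more, we find
\[
w(y,s)-w(x,t)\le
C\Big(|x-y|^q\tau^{1-q}+\tau^\gamma+\|f\|_{L^m}\,\tau^{1-(1+\beta d)/m}\Big).
\]
By \eqref{eq:beta} and \eqref{eq:size}, the right side is at most
$K\Psi(x-y,\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:third}]
Lemma \ref{l:tube} provides \eqref{eq:one}, so Proposition \ref{p:main} applies
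with $\nu=A$.
\end{proof}

We end with two examples that explain the hypotheses. Neither is used in the
proofs. In both, $d=1$, $A=1$, $m<\infty$, and nothing depends on time.

\begin{remark}\label{r:f}
Theorem \ref{t:3} fails for viscosity solutions if $f$ is merely in $L^m$. Let
$\Gamma\subset[0,1/4]$ be a scaled middle-thirds Cantor set, and let
$S:\R\to[0,1]$ be its staircase function. Put
$\omega=\operatorname{dist}(\cdot,\Gamma)^\eps$, with $\eps>0$ so small that
$\omega^{-pm}$ is locally integrable, and
\[
u(x)=\frac1{\log(e/S(x))}+\int_0^x\frac{\mathrm dz}{\omega(z)},\qquad
H(x,\xi)=|\xi|^p\min\{1,|\omega(x)\xi-1|\},
\]
where the first term of $u$ is $0$ when $S=0$. Both functions are continuous. Off
$\Gamma$ we have $u'=1/\omega$. On $\Gamma$ we have $u'=+\infty$, so no test
function touches $u$ there. Hence $u$ is a viscosity solution of \eqref{eq:HJ}.
Moreover $|\xi|^p-f\le H\le|\xi|^p$, where $f\in L^m$ equals $(2/\omega)^p$ off
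$\Gamma$ and $0$ on $\Gamma$. But $u$ is not H\"older continuous at the left
endpoint of $\Gamma$.
\end{remark}

\begin{remark}
It is asked in \cite[Remark 5.2]{CS} whether the estimate of Theorem
\ref{t:third} survives when $\tr(BD^2u)$ is replaced by $Am^+(D^2u)$. It does
not. Take any $v\in C^\infty([-1,1])$ and put $L=1+\|v'\|_\infty$. Choose a
smooth $1$-periodic function $\chi$ with $\chi''\ge L^p+\|v''\|_\infty$ outside a
set of measure $\frac12L^{-pm}$ in each period. Set
\[
u_n(x)=v(x)+n^{-2}\chi(nx),\qquad f_n=\big(|u_n'|^p-m^+(u_n'')\big)_+ .
\]
For large $n$ we have $|u_n'|\le L$. The continuous function $f_n$ is then at
most $L^p$ and vanishes outside a set of measure $L^{-pm}$, so
$\|f_n\|_{L^m}\le1$. Each $u_n$ satisfies the modified subsolution inequality
with source $f_n$, and it satisfies \eqref{eq:super} because it is stationary.
Since $u_n\to v$ uniformly and $v$ is arbitrary, no modulus of continuity can
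depend only on $p$, $m$, $\|u\|_\infty$ and $\|f\|_{L^m}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} G.~Barles, A short proof of the $C^{0,\alpha}$-regularity of
viscosity subsolutions for superquadratic viscous Hamilton--Jacobi equations and
applications, \emph{Nonlinear Anal.} 73 (2010), 31--47.

\bibitem{CC} P.~Cannarsa and P.~Cardaliaguet, H\"older estimates in space-time
for viscosity solutions of Hamilton--Jacobi equations, \emph{Comm. Pure Appl.
Math.} 63 (2010), 590--629.

\bibitem{CDLP} I.~Capuzzo Dolcetta, F.~Leoni and A.~Porretta, H\"older estimates
for degenerate elliptic equations with coercive Hamiltonians, \emph{Trans. Amer.
Math. Soc.} 362 (2010), 4511--4536.

\bibitem{C} P.~Cardaliaguet, A note on the regularity of solutions of
Hamilton--Jacobi equations with superlinear growth in the gradient variable,
\emph{ESAIM Control Optim. Calc. Var.} 15 (2009), 367--376.

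\bibitem{CR} P.~Cardaliaguet and C.~Rainer, H\"older regularity for viscosity
solutions of fully nonlinear, local or nonlocal, Hamilton--Jacobi equations with
superquadratic growth in the gradient, \emph{SIAM J. Control Optim.} 49 (2011),
555--573.

\bibitem{CS} P.~Cardaliaguet and L.~Silvestre, H\"older continuity to
Hamilton--Jacobi equations with superquadratic growth in the gradient and
unbounded right-hand side, \emph{Comm. Partial Differential Equations} 37 (2012),
1668--1688. Numbering refers to arXiv:1110.3900.

\bibitem{CV} C.~H.~Chan and A.~F.~Vasseur, De Giorgi techniques applied to the
H\"older regularity of solutions to Hamilton--Jacobi equations, arXiv:1411.3455.

\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, User's guide to viscosity
solutions of second order partial differential equations, \emph{Bull. Amer. Math.
Soc.} 27 (1992), 1--67.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine
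Properties of Functions}, CRC Press, 1992.

\bibitem{GM} M.~Griffin-Pickering and A.~R.~M\'esz\'aros, H\"older continuity for
non-coercive Hamilton--Jacobi equations associated to linear control systems,
arXiv:2605.05490.

\bibitem{I} H.~Ishii, On the equivalence of two notions of weak solutions,
viscosity solutions and distribution solutions, \emph{Funkcial. Ekvac.} 38
(1995), 101--120.

\bibitem{SV} L.~F.~Stokols and A.~F.~Vasseur, De Giorgi techniques applied to
Hamilton--Jacobi equations with unbounded right-hand side, arXiv:1703.01278.

\end{thebibliography}

\end{document}
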